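\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\capas}{\operatorname{cap}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of the spectral band asymptotics for surface waves in periodic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear water waves in a periodic chain of containers which communicate through apertures of size $\epsilon$. Bakharev, Ruotsalainen and Taskinen located the spectral bands of this problem up to errors of order $\epsilon^{3/2}$. We give a short proof of their theorem, which treats simple and multiple limit eigenvalues together and reduces the error to $O(\epsilon^2)$. A single test function shows that, up to $O(\epsilon^2)$ in the operator norm, opening the apertures is a rank one perturbation of a compact operator on the free surface.
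\end{abstract}

\section{Introduction}
\label{sec1}

\subsection{Overview of the results}
\label{sec1.1}

A periodic medium may fail to transmit waves in whole intervals of frequencies. For water waves this effect is familiar from the reflection by rows of sandbars \cite{Mei}, and mathematically it appears as a gap in the essential spectrum of a Steklov problem. Nazarov \cite{Na10} showed that a periodic channel can have any prescribed number of gaps. One way to produce them is to let identical cells interact weakly, so that every eigenvalue of an isolated cell spreads into a narrow band. For Laplace and Schr\"odinger operators in cells coupled by small windows, such bands were studied by Pankrashkin \cite{Pa} and Borisov \cite{Bo}.

This paper concerns the channel of Bakharev, Ruotsalainen and Taskinen \cite{BRT}, in which neighbouring containers are joined by a flat aperture $\epsilon\theta$. The Floquet--Bloch theory leads to a model problem in one container, with a parameter $\eta\in[0,2\pi)$ and eigenvalues $\Lambda_k^\epsilon(\eta)$. These are continuous and $2\pi$-periodic in $\eta$, and the essential spectrum in the channel is
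\begin{equation}
\label{bands}
\sigma=\bigcup_{k=1}^\infty\Upsilon_k^\epsilon,\qquad
\Upsilon_k^\epsilon=\{\Lambda_k^\epsilon(\eta):\eta\in[0,2\pi)\};
\end{equation}
see \cite{NaPl}, Theorem 3.4.6, and \cite{NaSpec}, Theorem 2.1. As in \cite{BRT}, we take these general facts as known. They serve only to translate statements on eigenvalues into statements on $\sigma$.

The main result of \cite{BRT}, Theorems 3.5 and 3.6 there, is the expansion
\begin{equation}
\label{known}
\Lambda_k^\epsilon(\eta)=\Lambda_k^0+\epsilon\Lambda_k'(\eta)+O(\epsilon^{3/2}),
\end{equation}
uniform in $\eta$, and the resulting formula for the endpoints of $\Upsilon_k^\epsilon$. Here $\Lambda_k^0$ is an eigenvalue of the closed container, and $\Lambda_k'(\eta)$ is an explicit multiple of the capacity of $\theta$. The proof assembles an approximate eigenfunction from two boundary layers, a corrector given by the Fredholm alternative, and cut-off functions on two scales. Its norm and discrepancy are estimated term by term, and a separate max-min argument determines the index of the eigenvalue so found.

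We prove \eqref{known} with the remainder $O(\epsilon^2)$ in Theorem \ref{main}, and the formula for the bands in Theorem \ref{thbands}. No approximate eigenfunction is constructed. Instead we compare the solution operators of the two problems on the free surface. The quadratic form of their difference is the squared distance from a solution in the closed container to the space of quasi-periodic functions. To find this distance we multiply the jump of the solution across the aperture by the capacity potential. The product is almost orthogonal to that space, by one integration by parts, so Pythagoras' theorem gives the squared distance up to $O(\epsilon^2)$. What remains is first order perturbation theory for bounded operators.

Several ingredients come from the theory of Dirichlet eigenvalues in domains with small holes. The approximation of a Green operator, rather than of eigenfunctions, goes back to Ozawa \cite{Oz}, and expansions including the term of order $\epsilon^2$ were found in \cite{MNP}. Products with the capacity potential are customary test functions, and Courtois \cite{Co} expressed the eigenvalue shifts by the equilibrium measure. Our squared distance is the analogue of the $u$-capacity of \cite{AFHL}, which is interpreted as a distance in \cite{ALM}. That paper treats multiple eigenvalues by a lemma of Colin de Verdi\`ere \cite{CdV}, and abstract versions of the theory are given in \cite{BS} and \cite{BORS}. In that approach one first establishes the convergence of the eigenvalues, then reduces their shifts to an $\epsilon$-dependent minimisation problem, and finally analyses the minimiser by a blow-up argument or by potential theory. The simplification made here is to estimate the distance for all surface data at once, by an explicit function. The convergence, the coefficient and the remainder then all come from one estimate, Lemma \ref{key}. None of the results mentioned in this paragraph is used below.

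Section \ref{sec1.2} contains the formulation of the problem and the definition of the surface operators. Their difference is computed in Section \ref{sec2}, and the theorems on gaps and bands are stated and proved in Section \ref{sec3}.

\subsection{Formulation of the problem, operators on the free surface}
\label{sec1.2}

We write $x=(x_1,x')=(x_1,x_2,x_3)$. The channel runs in the $x_1$-direction, and the water lies below the plane $\{x_3=0\}$.

\begin{definition}
Let $\varpi_\bullet\subset\R^3$ be a bounded Lipschitz domain containing the points $P^0=(0,P_2,P_3)$ and $P^1=(1,P_2,P_3)$, where $P_3<0$. The container and its free surface are
\[
\varpi=\{x\in\varpi_\bullet:0<x_1<1,\ x_3<0\},\qquad
\gamma=\partial\varpi\cap\{x_3=0\};
\]
$\varpi$ is connected and $\gamma$ has positive area. Given a bounded domain $\theta\subset\R^2$, put $\Theta^\epsilon=\{0\}\times\epsilon\theta$. We consider those $\epsilon\in(0,1]$ for which the apertures $P^0+\Theta^\epsilon$ and $P^1+\Theta^\epsilon$ lie in the walls of $\varpi$. The channel $\Pi^\epsilon$ is the union of the translates of $\varpi\cup(P^0+\Theta^\epsilon)$ by the vectors $(j,0,0)$, $j\in\mathbb Z$.
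\end{definition}

\begin{remark}
The scalar product of $L^2(\Xi)$ is denoted by $(\cdot,\cdot)_\Xi$, the norm of $f$ in a space $X$ by $\|f;X\|$, and the norm of an operator $\cT$ by $\|\cT\|$. Constants $C$ depend only on $\varpi$, $P^0$ and $\theta$, while $C_k$ may also depend on $k$. All estimates, including those written with $O(\cdot)$, are uniform in $\eta$.
\end{remark}

The water-wave problem asks for a harmonic function $u$ in $\Pi^\epsilon$ with $\partial_{x_3}u=\lambda u$ on the free surface and $\partial_nu=0$ on the rest of the boundary. To state the corresponding problems in $\varpi$, let $\cH$ be the space $H^1(\varpi)$ with the scalar product
\[
\langle u,v\rangle=(\nabla u,\nabla v)_\varpi+(u,v)_\gamma .
\]
As in \cite{BRT}, the container is understood to be regular enough for this to define an equivalent norm and for the trace map $\cH\to L^2(\gamma)$ to be compact; a Lipschitz boundary suffices. The quasi-periodic functions form the closed subspace
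\[
\cH^\epsilon=\{v\in\cH: v(0,x')=e^{-i\eta}v(1,x')\ \text{for a.e. }(0,x')\in P^0+\Theta^\epsilon\},
\]
whose dependence on $\eta$ is not displayed. The model problem is to find $\Lambda$ and $0\ne U\in\cH^\epsilon$ such that
\begin{equation}
\label{model}
(\nabla U,\nabla v)_\varpi=\Lambda(U,v)_\gamma\qquad\text{for all }v\in\cH^\epsilon .
\end{equation}
The limit problem is the same with $\cH$ in place of $\cH^\epsilon$. Their eigenvalues, in increasing order and repeated according to multiplicity, form the unbounded sequences $\Lambda_k^\epsilon(\eta)$ and $\Lambda_k^0$, $k\ge1$. We choose the eigenfunctions $U_k^0$ of the limit problem real and orthonormal in $L^2(\gamma)$.

For $f\in L^2(\gamma)$, the Riesz theorem defines $u^0\in\cH$ and $u^\epsilon\in\cH^\epsilon$ by
\begin{equation}
\label{riesz}
\langle u^0,v\rangle=(f,v)_\gamma\quad(v\in\cH),\qquad
\langle u^\epsilon,v\rangle=(f,v)_\gamma\quad(v\in\cH^\epsilon).
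\end{equation}
We set $\cK^0f=u^0|_\gamma$ and $\cK^\epsilon f=u^\epsilon|_\gamma$. Each of these operators equals $TT^*$, where $T$ is the trace map on $\cH$ or $\cH^\epsilon$, so it is compact, self-adjoint and non-negative in $L^2(\gamma)$. Since \eqref{model} means that $T^*TU=(1+\Lambda)^{-1}U$, their positive eigenvalues, with multiplicities, are
\begin{equation}
\label{M}
M_k^0=(1+\Lambda_k^0)^{-1},\qquad M_k^\epsilon=(1+\Lambda_k^\epsilon(\eta))^{-1},
\end{equation}
and the eigenvectors are the traces of the eigenfunctions.

We shall use the min-max principle (\cite{RS}, Theorem XIII.1): if a bounded self-adjoint operator $\cT$ has at least $k$ eigenvalues above its essential spectrum, then the $k$th largest one is
\begin{equation}
\label{minmax}
\inf_{\operatorname{codim}F=k-1}\ \sup_{0\ne f\in F}\frac{(\cT f,f)}{(f,f)} .
\end{equation}
This quantity is monotone in $\cT$, and a perturbation of $\cT$ changes it by at most the norm of the perturbation. Every $\cH^\epsilon$ contains the functions of $\cH$ which vanish near the planes $\{x_1=0\}$ and $\{x_1=1\}$, so the principle also gives $\Lambda_k^\epsilon(\eta)\le C_k$. It is therefore enough to prove the estimates of Section \ref{sec3} for $\epsilon$ below a threshold depending on $k$.

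\section{The asymptotics of the surface operator}
\label{sec2}

Fix $r\in(0,1/2)$ such that the balls of radius $r$ centred at $P^0$ and $P^1$ lie in $\varpi_\bullet\cap\{x_3<0\}$, and let
\[
G=\{x:|x|<r\},\qquad G^+=G\cap\{x_1>0\}.
\]
In this section $\epsilon$ is so small that $|x|<r/2$ on $\overline{\Theta^\epsilon}$.

\subsection{The capacity potential of the aperture}
\label{sec2.1}

We recall the classical capacity potential $w=w^\epsilon$ of $\Theta^\epsilon$; see \cite{La}, Chapter II. Let $\dot H^1\subset L^6(\R^3)$ be the completion of $C_0^\infty(\R^3)$ in the norm $\|\nabla v;L^2(\R^3)\|$. Then $w$ is the element of least norm among the real $v\in\dot H^1$ with trace $v\ge1$ on $\Theta^\epsilon$. Comparison with $\min(w,1)$ and with $w+tv$ gives
\begin{equation}
\label{euler}
w=1\ \text{on }\Theta^\epsilon,\qquad
\int_{\R^3}\nabla w\cdot\nabla v\,dx=0\quad\text{if }v\in\dot H^1,\ v=0\text{ on }\Theta^\epsilon ,
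\end{equation}
and shows that the integral is non-negative if $v\ge0$. Hence $-\Delta w=4\pi\mu$ for a positive measure $\mu$ on $\overline{\Theta^\epsilon}$, the equilibrium measure, and
\begin{equation}
\label{newton}
w(x)=\int\frac{d\mu(y)}{|x-y|},\qquad \mu(\R^3)=\epsilon\capas(\theta).
\end{equation}
The capacity is normalised as in \cite{BRT}, by $w^1(x)=\capas(\theta)|x|^{-1}+O(|x|^{-2})$ at infinity, and the factor $\epsilon$ comes from $w^\epsilon(x)=w^1(x/\epsilon)$.

\begin{lemma}
\label{pot}
We have $\|w;L^2(G)\|\le C\epsilon$. Moreover, if $V\in H^1(G^+)$ vanishes near $\{|x|=r\}$ and coincides on $\Theta^\epsilon$ with a function $\varphi\in C_0^\infty(\R^3)$, then
\begin{equation}
\label{flux}
\int_{G^+}\nabla w\cdot\nabla V\,dx=2\pi\int\varphi\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The functions $x\mapsto|x-y|^{-1}$ are bounded in $L^2(G)$ uniformly in $y$, so the first claim follows from \eqref{newton} and Minkowski's inequality. For the second, extend $V$ evenly in $x_1$ and by zero outside $G$. As $w$ is even, \eqref{euler} with $v=V-\varphi$ shows that twice the left hand side of \eqref{flux} equals $\int_{\R^3}\nabla w\cdot\nabla\varphi\,dx=4\pi\int\varphi\,d\mu$.
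\end{proof}

\subsection{The rank one correction}
\label{sec2.2}

The following lemma contains all the analysis of the singular perturbation.

\begin{lemma}
\label{key}
The operator $\cD^\epsilon=\cK^0-\cK^\epsilon$ is non-negative and $\|\cD^\epsilon\|\le C\epsilon$. If $\|f;L^2(\gamma)\|=1$, then the function $u^0$ of \eqref{riesz} is smooth up to the wall near $P^0$ and $P^1$, and
\begin{equation}
\label{rankone}
\Big|(\cD^\epsilon f,f)_\gamma-\pi\epsilon\capas(\theta)\,\big|u^0(P^0)-e^{-i\eta}u^0(P^1)\big|^2\Big|\le C\epsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $x^*=(-x_1,x')$ and define the jump of $v\in\cH$ by
\[
Jv(x)=v(P^0+x)-e^{-i\eta}v(P^1+x^*),\qquad x\in G^+ .
\]
Then $\|Jv;H^1(G^+)\|\le C\|v;\cH\|$, and $v\in\cH^\epsilon$ if and only if $Jv=0$ on $\Theta^\epsilon$.

By \eqref{riesz}, $\|u^0;\cH\|\le C$, and $u^0$ is harmonic and satisfies the weak Neumann condition on the walls. Its even reflections are therefore harmonic in the balls $P^j+G$, and $Ju^0$ extends to a harmonic function in $G$, even in $x_1$. Fix a radial $\chi\in C_0^\infty(G)$ equal to $1$ for $|x|\le r/2$, and put $\psi=\chi Ju^0\in C_0^\infty(G)$. By the interior estimates for harmonic functions and by evenness,
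\begin{equation}
\label{psi}
|\psi|+|\nabla\psi|+|\Delta\psi|\le C,\qquad \partial_n\psi=0\ \text{ on }\partial G^+ .
\end{equation}

Our test function $Z\in\cH$ is given on the two half-balls by
\[
Z(P^0+x)=\tfrac12\psi(x)w(x),\qquad
Z(P^1+x^*)=-\tfrac12e^{i\eta}\psi(x)w(x),\qquad x\in G^+,
\]
and is zero elsewhere, in particular on $\gamma$. Thus
\begin{equation}
\label{Z}
JZ=\psi w,\qquad
2\langle Z,v\rangle=(\nabla(\psi w),\nabla Jv)_{G^+}\quad\text{for all }v\in\cH .
\end{equation}
Since $\psi w=Ju^0$ on $\Theta^\epsilon$, we have $Z-u^0\in\cH^\epsilon$. By \eqref{riesz}, the function $g=u^0-u^\epsilon$ is orthogonal to $\cH^\epsilon$, while $h=Z-g$ belongs to $\cH^\epsilon$. Consequently,
\begin{equation}
\label{pyth}
(f,\cD^\epsilon f)_\gamma=\langle u^0,g\rangle=\|g;\cH\|^2=\|Z;\cH\|^2-\|h;\cH\|^2 .
\end{equation}
In particular $\cD^\epsilon\ge0$. We evaluate the last two norms.

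For the first one, \eqref{Z} and the product rule give
\[
2\|Z;\cH\|^2=\int_{G^+}|\nabla(\psi w)|^2dx
=\int_{G^+}\nabla w\cdot\nabla(|\psi|^2w)\,dx+\int_{G^+}w^2|\nabla\psi|^2dx .
\]
By Lemma \ref{pot} and \eqref{psi}, the terms on the right are $2\pi\int|\psi|^2d\mu$ and $O(\epsilon^2)$. Moreover, $|\psi|^2=|\psi(0)|^2+O(\epsilon)$ on the support of $\mu$. So \eqref{newton} yields
\begin{equation}
\label{energy}
\|Z;\cH\|^2=\pi\epsilon\capas(\theta)|\psi(0)|^2+O(\epsilon^2).
\end{equation}

For the second one, let $V=\overline{Jh}$, which vanishes on $\Theta^\epsilon$. Since $\|h;\cH\|^2=\langle Z,h\rangle$, we get in the same way
\begin{align*}
2\|h;\cH\|^2&=\int_{G^+}\nabla(\psi w)\cdot\nabla V\,dx\\
&=\int_{G^+}\big(\nabla w\cdot\nabla(\psi V)+2w\nabla\psi\cdot\nabla V-\nabla\psi\cdot\nabla(wV)\big)\,dx\\
&=\int_{G^+}w\,(2\nabla\psi\cdot\nabla V+V\Delta\psi)\,dx\ \le\ C\epsilon\,\|h;\cH\| .
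\end{align*}
Here the first term of the middle line drops out by \eqref{flux} with $\varphi=0$. The third was integrated by parts, using $wV\in W^{1,1}(G^+)$ and $\partial_n\psi=0$. The inequality follows from \eqref{psi} and $\|w;L^2(G)\|\le C\epsilon$.

Hence $\|h;\cH\|^2\le C\epsilon^2$. As $\psi(0)=u^0(P^0)-e^{-i\eta}u^0(P^1)$, formulas \eqref{pyth} and \eqref{energy} prove \eqref{rankone}. The bound for $\|\cD^\epsilon\|$ follows from $|\psi(0)|\le C$.
\end{proof}

\section{Existence and position of the gaps}
\label{sec3}

\subsection{Existence of gaps}
\label{sec3.1}

The norm bound of Lemma \ref{key} already gives Theorem 3.1 and Corollary 3.2 of \cite{BRT}. They are not needed for the main theorem.

\begin{corollary}
\label{gaps}
For all $k$ and $\eta$ we have $\Lambda_k^0\le\Lambda_k^\epsilon(\eta)\le\Lambda_k^0+C_k\epsilon$. The number of gaps in $\sigma$ exceeds any given $N$ once $\epsilon$ is sufficiently small.
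\end{corollary}

\begin{proof}
By \eqref{minmax} and Lemma \ref{key}, $0\le M_k^0-M_k^\epsilon\le C\epsilon$, and \eqref{M} gives the estimate. There are infinitely many $k$ with $\Lambda_k^0<\Lambda_{k+1}^0$. For each of them and for small $\epsilon$, the interval $(\Lambda_k^0+C_k\epsilon,\Lambda_{k+1}^0)$ is non-empty and separates the first $k$ bands in \eqref{bands} from the others.
\end{proof}

\subsection{Asymptotics of the eigenvalues and bands}
\label{sec3.2}

We need the standard first order perturbation formula for bounded operators; compare \cite{Kato} and \cite{CdV}. We include a proof, with an explicit remainder.

\begin{lemma}
\label{pert}
Let $\cK$ and $\cK-\cD$ be compact, non-negative operators of infinite rank in a Hilbert space, with positive eigenvalues $M_1\ge M_2\ge\dots$ and $\widetilde M_1\ge\widetilde M_2\ge\dots$, respectively. Let $M=M_k=\dots=M_{k+m-1}$ have multiplicity $m$, eigenspace $E$, and distance $d$ from the rest of the spectrum of $\cK$. Let $\delta_0\le\dots\le\delta_{m-1}$ be the eigenvalues of the operator $\cD_E$ in $E$ defined by the form $(\cD p,p)$, $p\in E$. If $\tau=\|\cD\|<d/4$, then
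\[
|\widetilde M_{k+j}-(M-\delta_j)|\le4\tau^2/d,\qquad j=0,\dots,m-1 .
\]
\end{lemma}

\begin{proof}
For $f=p+q$ with $p\in E$ and $q\in E^\perp$ we have
\[
|(\cD f,f)-(\cD p,p)|\le2\tau\|p\|\|q\|+\tau\|q\|^2\le\frac{4\tau^2}{d}\|p\|^2+\frac d2\|q\|^2 .
\]
Therefore $\cT_-\le\cK-\cD\le\cT_+$, where
\[
\cT_\pm=\big(M-\cD_E\pm4\tau^2/d\big)\oplus\big(\cK|_{E^\perp}\pm d/2\big).
\]
The eigenvalues of the first block lie in $(M-d/2,M+d/2)$. The second block has $k-1$ eigenvalues above this interval, and the rest of its spectrum lies below it. So the $(k+j)$th largest eigenvalue of $\cT_\pm$ is $M-\delta_j\pm4\tau^2/d$, and \eqref{minmax} completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{main}
Let $\Lambda_k^0=\dots=\Lambda_{k+m-1}^0$ be an eigenvalue of the limit problem of multiplicity $m\ge1$. Put $\Lambda_{k+j}'(\eta)=0$ for $0\le j<m-1$, and
\begin{equation}
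\label{corr}
\Lambda_{k+m-1}'(\eta)=\pi\capas(\theta)\sum_{l=0}^{m-1}\big|U_{k+l}^0(P^0)-e^{-i\eta}U_{k+l}^0(P^1)\big|^2 .
\end{equation}
Then, for all $\eta\in[0,2\pi)$ and $j=0,\dots,m-1$,
\begin{equation}
\label{expansion}
\big|\Lambda_{k+j}^\epsilon(\eta)-\Lambda_k^0-\epsilon\Lambda_{k+j}'(\eta)\big|\le C_k\epsilon^2 .
\end{equation}
\end{theorem}

\begin{proof}
Since $\|\cD^\epsilon\|\le C\epsilon$, Lemma \ref{pert} applies for small $\epsilon$ to $\cK=\cK^0$, $\cD=\cD^\epsilon$ and $M=M_k^0$. If $f=\sum_l\alpha_lU_{k+l}^0|_\gamma$ is a unit vector of $E$, then $u^0=M\sum_l\alpha_lU_{k+l}^0$, and \eqref{rankone} reads
\[
(\cD^\epsilon f,f)_\gamma=\pi\epsilon\capas(\theta)M^2\Big|\sum_{l=0}^{m-1}\alpha_lb_l\Big|^2+O(\epsilon^2),
\]
where $b_l=U_{k+l}^0(P^0)-e^{-i\eta}U_{k+l}^0(P^1)$. The form $|\sum_l\alpha_lb_l|^2$ on $\mathbb C^m$ has the eigenvalues $0,\dots,0,\sum_l|b_l|^2$. Hence $\delta_j=\epsilon M^2\Lambda_{k+j}'(\eta)+O(\epsilon^2)$ by \eqref{minmax}, and Lemma \ref{pert} gives
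\[
\big|M_{k+j}^\epsilon-M+\epsilon M^2\Lambda_{k+j}'(\eta)\big|\le C_k\epsilon^2 .
\]
As $\Lambda_{k+j}'(\eta)$ is bounded in $\eta$, taking reciprocals and using \eqref{M} yields \eqref{expansion}.
\end{proof}

\begin{remark}
These are the $m$ corrections found in \cite{BRT}. For $m>1$, Section 2.2 of that paper lists the sum \eqref{corr} first. When the eigenvalues are numbered increasingly it has to come last, being the largest correction, and Theorem 3.5 of \cite{BRT} must be read with this renumbering.
\end{remark}

The position of the bands follows by letting $\eta$ vary.

\begin{theorem}
\label{thbands}
If $\Lambda_k^0$ is simple, then
\[
\Upsilon_k^\epsilon=\big[\Lambda_k^0+A_k\epsilon+O(\epsilon^2),\ \Lambda_k^0+B_k\epsilon+O(\epsilon^2)\big],
\]
where the remainders are bounded by $C_k\epsilon^2$ and
\begin{align*}
A_k&=\pi\capas(\theta)\min_\pm\big|U_k^0(P^0)\pm U_k^0(P^1)\big|^2,\\
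B_k&=\pi\capas(\theta)\max_\pm\big|U_k^0(P^0)\pm U_k^0(P^1)\big|^2 .
\end{align*}
\end{theorem}

\begin{proof}
The endpoints of $\Upsilon_k^\epsilon$ are the extreme values of $\Lambda_k^\epsilon(\eta)$. Since $U_k^0$ is real, $\Lambda_k'(\eta)$ is an affine function of $\cos\eta$. Its extreme values are thus attained at $\eta=0$ and $\eta=\pi$, and they are $A_k$ and $B_k$. The claim follows because \eqref{expansion} is uniform in $\eta$.
\end{proof}

\begin{remark}
The band in Theorem \ref{thbands} has length
\[
4\pi\capas(\theta)\,|U_k^0(P^0)U_k^0(P^1)|\,\epsilon+O(\epsilon^2).
\]
This recovers the criterion of \cite{BRT}: for small $\epsilon$ the band is a proper interval whenever $U_k^0$ vanishes at neither $P^0$ nor $P^1$. For an eigenvalue of multiplicity $m>1$, the same proof gives the endpoints of the top band $\Upsilon_{k+m-1}^\epsilon$, with $U_k^0(P^j)$ replaced by the vector $(U_{k+l}^0(P^j))_{l=0}^{m-1}$. The other $m-1$ bands lie in $[\Lambda_k^0,\Lambda_k^0+C_k\epsilon^2]$.
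\end{remark}

\end{document}
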